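\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\bibpunct{(}{)}{;}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\vecop}{\operatorname{vec}}
\newcommand{\Wg}{\operatorname{Wg}}

\title{Optimal seed length for explicit approximate unitary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
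\maketitle

\begin{abstract}
Unitary $t$-designs are finite ensembles that stand in for a Haar-random unitary in any experiment that uses it $t$ times. Sampling one on $n$ qubits takes at least $2tn-\log t!$ random bits, and known efficient constructions meet this bound only up to a constant factor. We construct efficient designs with relative error $\epsilon$ and seed length $2tn+O(t\log(2t/\epsilon)+\log n)$, which is optimal to leading order whenever $\log(t/\epsilon)=o(n)$. We also give an explicit approximately non-malleable encryption scheme for $n$ qubits with at most $4n+\log\lceil 1/\epsilon\rceil$ bits of key, answering a question of Ambainis, Bouda and Winter. The $t$-designs are obtained by placing a single Hadamard matrix between two block-diagonal unitaries with small blocks.
\end{abstract}

\section{Introduction}

Random unitary matrices are a basic resource in quantum information.
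In benchmarking, they convert an unknown noise process into one with a single parameter \citep{DCEL}.
In communication, they serve as encoders that attain channel capacities \citep{HHWY}.
In cryptography, the choice of unitary is the secret key \citep{ABW}.

A Haar-random unitary on $n$ qubits takes exponentially many bits to describe, so applications replace it with a \emph{unitary $t$-design}, a finite ensemble that reproduces its first $t$ moments \citep{DCEL,GAE}.
A design has two main costs: the size of the circuits that implement it, and its \emph{seed length}, the number of random bits needed to sample it.
Circuit size and depth have been studied extensively \citep{BHH,NHKW,MPSY,SHH,CSBH}.
Seed length is our concern here.
It is the key length in cryptographic applications, and it determines the cost of enumerating the design.

Write $d=2^n$.
A dimension count shows that a $t$-design has at least about $d^{2t}/t!$ elements, even if it is only approximate \citep{RS,BHH,BY}.
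Drawing elements at random nearly matches this bound, but gives an ensemble with no short description.
Among efficient constructions, \citet{OSP} obtained seed length $O(tn+\log(1/\epsilon))$, and \citet{CSBH} combined $O(tn)$ random bits with nearly optimal depth.
The constant hidden in $O(tn)$ is the exponent in the size of the design, so these bounds leave a polynomial gap.
The usual route to relative error cannot close it.
That route asks for operator-norm error $\lambda\le\epsilon d^{-2t}$ \citep{BHH}, and reaching error $\lambda$ by amplification with expander graphs costs about $2\log(1/\lambda)\ge 4tn$ bits.

The gap is present already for $t=2$.
The exact design of \citet{Chau}, for which \citet{CLLW} gave near-linear circuits, uses about $5n$ bits, against a lower bound of about $4n$.
\citet{GAE} built ensembles of size $O(d^4)$ from mutually unbiased bases, with error measured through the frame potential rather than relative error.
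\citet{ABW} showed that a random ensemble of size $O(\epsilon^{-2}d^4\log d)$ gives approximately non-malleable encryption, and asked for an explicit scheme with $(4+o(1))n$ bits of key.
For designs of \emph{states}, \citet{AE} attained the optimal exponent for fixed $t$.
To our knowledge, no efficient relative-error unitary design with the optimal exponent was known for any $t\ge2$.

In this paper, we construct such designs for every $t$ (Theorem~\ref{thm:main}).
A separate construction answers the question of \citet{ABW} for qubits, with a smaller ensemble than their random one (Theorem~\ref{thm:nm}).
Our main construction rests on two facts.
First, a Hadamard matrix placed between two block-diagonal unitaries acts as a pattern of signs on a matrix of low rank, and $t$-th moments can hardly distinguish such a matrix from a Gaussian one.
Second, $2tn$ bits suffice to randomize the phases of the blocks exactly, and this splits the moment matrix into pieces whose size does not depend on $n$.
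All remaining randomness then needs only an accuracy that is independent of $n$.

Several of our tools are borrowed.
The division of work between exact phases and almost independent amplitudes goes back to the state designs of \citet{AE}.
\citet{NHKW} built designs from diagonal unitaries and Hadamard gates.
Our exact phases come from sets with distinct $t$-fold sums in the manner of \citet{BC}, whose connection to designs is developed by \citet{IMEG}.
The comparison of Haar and Gaussian moments follows \citet{Harrow} and \citet{SHH}.
We use derandomized squaring \citep{RV} as \citet{KNR} and \citet{OSP} do, and we use the designs of \citet{OSP} on a small register.

\paragraph{Notation.}
Logarithms are to base two, and constants in $O(\cdot)$ are absolute.
We write $\|\cdot\|$ for the operator norm of a matrix or the Euclidean norm of a vector, $\circ$ for the entrywise product, and $\vecop(Z)$ for the vector of entries of $Z$.
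The unitary group is $\UU(d)$, and $\E_H$ denotes expectation under its Haar measure.
For matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite; for maps on matrices, it means that $Y-X$ is completely positive.
For nonnegative numbers, $a\approx_\delta b$ means $e^{-\delta}b\le a\le e^{\delta}b$.
A \emph{Gaussian matrix of variance $\sigma^2$} has independent, circularly symmetric complex normal entries of that variance.
The number of cycles of a permutation $\pi$ is $\cyc(\pi)$, and $[m]=\{1,\dots,m\}$.

\section{Designs and Seed Length}
\label{sec:setup}

A distribution $\nu$ on $\UU(d)$ defines the channel
\[
\Phi_\nu(X)=\E_{U\sim\nu}\,U^{\otimes t}X(U^\dagger)^{\otimes t}.
\]
We write $\Phi_H$ for this channel when $\nu$ is the Haar measure.
We work with the following strong notion of approximation.

\begin{definition}[Relative error; \citealp{BHH}]
\label{def:design}
The distribution $\nu$ is a \emph{$t$-design with relative error $\epsilon$} if
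$(1-\epsilon)\Phi_H\preceq\Phi_\nu\preceq(1+\epsilon)\Phi_H$.
\end{definition}

\begin{definition}[Explicit design]
A family of designs on $n$ qubits is \emph{explicit with seed length $s$} if a deterministic algorithm maps a uniform $s$-bit string to a circuit for $U\sim\nu$ in time polynomial in $n$, $t$ and $\log(1/\epsilon)$.
Gates act on a bounded number of qubits, and ancillas start and end in the zero state.
\end{definition}

It is convenient to restate Definition~\ref{def:design} in terms of polynomials.
Let $\calP_t$ be the space of homogeneous polynomials of degree $t$ in the entries of a $d\times d$ matrix, with no complex conjugates.
For a random matrix $Z$, define the \emph{moment matrix}
\[
M_t(Z)=\E\,\vecop(Z^{\otimes t})\vecop(Z^{\otimes t})^\dagger .
\]
Its rows and columns are indexed by pairs $(x,y)$ of $t$-tuples, and its entries are $\E\prod_{s=1}^tZ_{x_sy_s}\overline{Z_{x'_sy'_s}}$.

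\begin{observation}
\label{obs:poly}
The distribution $\nu$ is a $t$-design with relative error $\epsilon$ if and only if
\begin{equation}
\label{eq:poly}
(1-\epsilon)\,\E_H|f|^2\le\E_\nu|f|^2\le(1+\epsilon)\,\E_H|f|^2
\qquad\text{for all }f\in\calP_t .
\end{equation}
\end{observation}
\begin{proof}
The Choi matrix of $\Phi_\nu$ is $M_t(U)$ with $U\sim\nu$, and a map is completely positive exactly when its Choi matrix is positive semidefinite.
We have $\xi^\dagger M_t(U)\xi=\E|f(U)|^2$ for $f(Z)=\xi^\dagger\vecop(Z^{\otimes t})$, and every $f\in\calP_t$ has this form.
\end{proof}

Gaussian matrices provide a common point of comparison for all of our ensembles.
Let $R_\sigma$ permute $t$ tensor factors according to $\sigma\in S_t$, and put
\[
\Sigma_t=\sum_{\sigma\in S_t}R_\sigma\otimes R_\sigma ,
\]
where the first factor acts on $x$ and the second on $y$.
Then $\Sigma_t/t!$ is an orthogonal projection, and each $f\in\calP_t$ equals $\xi^\dagger\vecop(Z^{\otimes t})$ for a unique $\xi$ in its range.
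By Wick's formula, a Gaussian matrix of variance $\sigma^2$ has moment matrix $\sigma^{2t}\Sigma_t$.
Taking $\Gamma$ to be a $d\times d$ Gaussian matrix of variance $1/d$, we define
\begin{equation}
\label{eq:gnorm}
\|f\|_\Gamma^2=\E|f(\Gamma)|^2=t!\,d^{-t}\|\xi\|^2 .
\end{equation}

\section{Main Results}
\label{sec:results}

Our main theorem shows that the dimension count gives the correct leading term for explicit designs.

\begin{theorem}
\label{thm:main}
Let $n,t\ge1$ and $\epsilon\in(0,1)$ satisfy $2^n\ge32t^2/\epsilon$.
There is an explicit $t$-design on $n$ qubits with relative error $\epsilon$ and seed length at most
\[
2tn+O\big(t\log(2t/\epsilon)+\log n\big).
\]
\end{theorem}
\begin{proof}[Proof outline]
Write $\C^d=\C^b\otimes\C^m$, where $m$ is of order $t^2/\epsilon$, and let $F$ be the normalized Sylvester--Hadamard matrix of order $b$.
The design consists of the matrices
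\begin{equation}
\label{eq:construction}
U=\Big(\bigoplus_{i}z_iA_i\Big)\,(F\otimes I_m)\,\Big(\bigoplus_{j}z'_jB_j\Big),
\end{equation}
where $z_i,z'_j$ are phases, $A_i,B_j\in\UU(m)$, and $i,j$ each take $b$ values.
We first show that independent Haar blocks give relative error $O(t^2/m)$.
We then generate each family of phases exactly from $t\log b$ bits, and each family of blocks approximately from $O(t\log m+\log n)$ bits.
Appendix~\ref{apx:main} contains the full proof.
\end{proof}

The hypothesis on $n$ excludes only the range in which $tn=O(t\log(2t/\epsilon))$.
There, the stated bound is no stronger than the known bound $O(tn+\log(1/\epsilon))$.

\subsection{Applications}

It is known that relative error gives security against adaptive algorithms \citep[see, e.g.,][]{SHH}.
Theorem~\ref{thm:main} therefore provides a generator for a random unitary oracle.

\begin{corollary}
\label{cor:query}
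Let $U$ be drawn from the design of Theorem~\ref{thm:main}.
For any quantum algorithm making $t$ adaptive queries to $U$, the probability of each outcome lies between $1-\epsilon$ and $1+\epsilon$ times its value for a Haar-random $U$.
\end{corollary}
\begin{proof}
Defer all measurements to the end.
Every amplitude of the final state is then an element of $\calP_t$, so each outcome probability is a sum of terms $\E|f|^2$.
Apply Equation~\eqref{eq:poly} to each term.
\end{proof}

When $U$ is applied only to inputs from a fixed subspace, part of the seed can be dropped.
The next corollary, proved in Appendix~\ref{apx:main}, covers random isometries from $n_0$ qubits into $n$ qubits.
The case $n_0=0$ gives state designs.

\begin{corollary}
\label{cor:iso}
Under the conditions of Theorem~\ref{thm:main}, let $0\le n_0\le n$.
There is an explicit ensemble with seed length $t(n+n_0)+O(t\log(2t/\epsilon)+\log n)$ that satisfies Equation~\eqref{eq:poly} for every $f\in\calP_t$ depending only on the first $2^{n_0}$ columns.
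\end{corollary}

\subsection{Non-malleable Encryption}

Suppose that a state $\rho$ is encrypted as $U\rho U^\dagger$, where $U\sim\nu$ is the key.
An adversary applies a completely positive, trace non-increasing map $\Lambda$ to the ciphertext.
After decryption, the effect on the message is
\[
\Lambda_\nu(\rho)=\E_{U\sim\nu}\,U^\dagger\Lambda(U\rho U^\dagger)U .
\]
For a Haar-random key, the resulting map $\Lambda_H$ is a linear combination of the identity and the completely depolarizing channel, so the adversary cannot steer the message.
\citet{ABW} call a scheme approximately non-malleable if $\Lambda_\nu$ is always close to such a map in diamond norm, and their random schemes satisfy a stronger multiplicative bound.
Because both $U$ and $U^\dagger$ appear here, Theorem~\ref{thm:main} does not apply.
Appendix~\ref{apx:nm} gives a different construction, based on one conjugacy class of $\SL_2(\F_d)$.

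\begin{theorem}
\label{thm:nm}
Let $d=2^n$ and $1\le L\le d$.
There is a perfectly secret encryption scheme with $L(d^4-d^3)$ equally likely keys, each specifying a Clifford circuit computable in time polynomial in $n$, such that every $\Lambda$ satisfies
\begin{equation}
\label{eq:nm}
(1-1/L)\,\Lambda_H\preceq\Lambda_\nu\preceq(1+1/L)\,\Lambda_H .
\end{equation}
For $L=1$, the scheme also satisfies $\|\Lambda_\nu-\Lambda_H\|_\diamond\le2/(d+1)$.
\end{theorem}

Taking $L=\lceil1/\epsilon\rceil$ gives multiplicative error $\epsilon$ with at most $4n+\log\lceil1/\epsilon\rceil$ bits of key.
For $\epsilon<1/d$, the exact design of \citet{Chau} already meets this bound.
The number of keys is thus $O(d^4/\epsilon)$, compared with $O(\epsilon^{-2}d^4\log d)$ for the random schemes of \citet{ABW}.
In diamond norm, fewer than $4n$ bits give exponentially small error.

\subsection{Lower Bounds}

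We now check that these seed lengths are optimal.
Bounds of the following kind are known \citep{RS,BHH,BY}, and we include the short proof in the form we need.

\begin{proposition}
\label{prop:lower}
Suppose that $t^2\le d/2$ and that $\nu$ is supported on $N$ unitaries.
\begin{enumerate}
\item[(a)] If Equation~\eqref{eq:poly} holds with $\epsilon<1$ for all $f\in\calP_t$ depending only on the first $d_0$ columns, then $N\ge(dd_0)^t/t!$.
\item[(b)] If $\frac12\|\Phi_\nu-\Phi_H\|_\diamond\le\delta$, then $N\ge(1-\delta)e^{-t^2/d}d^{2t}/t!$.
\end{enumerate}
\end{proposition}
\begin{proof}
The polynomials in (a) form a space of dimension $\binom{dd_0+t-1}{t}\ge(dd_0)^t/t!$.
If $N$ is smaller than this dimension, some nonzero $f$ in the space vanishes on the support of $\nu$.
This contradicts Equation~\eqref{eq:poly}, since $\E_H|f|^2>0$ by Lemma~\ref{lem:haar}.

For (b), apply both channels to half of a maximally entangled state.
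The outputs are the two moment matrices divided by $d^t$.
The output of $\Phi_\nu$ lives on a subspace of dimension at most $N$.
By Lemma~\ref{lem:haar}, the output of $\Phi_H$ has eigenvalues at most $e^{t^2/d}t!\,d^{-2t}$.
Measuring the projection onto that subspace gives $1-\delta\le Ne^{t^2/d}t!\,d^{-2t}$.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} together show that the optimal seed length of an explicit design is $(2+o(1))tn$ whenever $\log(t/\epsilon)=o(n)$.
The same holds for diamond-norm error bounded away from its maximum.
Part (a) also shows that the leading term in Corollary~\ref{cor:iso} is optimal.
Finally, \citet{ABW} proved that a unitary scheme with diamond-norm error $\epsilon$ needs $(4-O(\epsilon))n$ bits of key, which matches Theorem~\ref{thm:nm}.

\section{Discussion}

We have determined, to leading order, the amount of randomness needed to sample an efficient approximate unitary design.
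For fixed $t$ and $\epsilon$, our designs have $d^{2t}(\log d)^{O(1)}$ elements, within a polylogarithmic factor of the minimum over all ensembles, efficient or not.

Three questions remain.
First, the error enters our seed length as $t\log(1/\epsilon)$, whereas random ensembles pay only $O(\log(1/\epsilon))$.
This matters when $\epsilon$ is exponentially small.
Second, Theorem~\ref{thm:main} does not give relative error when queries to $U^\dagger$ are allowed.
Every block of the matrix in Equation~\eqref{eq:construction} is a multiple of a unitary, and a polynomial in $U$ and $\overline U$ can detect this.
Theorem~\ref{thm:nm} handles one query of each kind, and we do not know how to extend it to higher moments.
Third, all of our designs are approximate.
We do not resolve the other question of \citet{ABW}, which asks for exact $2$-designs with $O(d^4)$ elements.

\appendix

\section{Proof of Theorem~\ref{thm:main}}
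\label{apx:main}

This section assembles the proof from lemmas established in Appendices~\ref{apx:ideal}, \ref{apx:derand} and~\ref{apx:tech}.
Throughout, $m=2^k$ is the least power of two with $m\ge16t^2/\epsilon$, and $b=d/m$.
The hypothesis of Theorem~\ref{thm:main} gives $m<32t^2/\epsilon\le d$, so $b\ge2$.
We index the blocks by strings in $\{0,1\}^{n-k}$, and we take $F=(b^{-1/2}(-1)^{i\cdot j})_{i,j}$, which is one layer of Hadamard gates.
The finite fields used below have characteristic two, so they can be constructed deterministically in polynomial time \citep{Shoup}.

We need two properties of the random ingredients in Equation~\eqref{eq:construction}.
For a matrix $A$, write $A^{\otimes r,r}=A^{\otimes r}\otimes\overline A^{\otimes r}$.

\begin{definition}
\label{def:phases}
Random complex numbers $(z_i)$ of modulus one are \emph{$t$-exact} if $\E\prod_{s=1}^tz_{i_s}\overline{z_{i'_s}}=0$ whenever the multisets $\{i_1,\dots,i_t\}$ and $\{i'_1,\dots,i'_t\}$ differ.
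\end{definition}

\begin{definition}
\label{def:blocks}
Random matrices $(A_i)$ in $\UU(m)$ are \emph{$(t,\eta)$-independent} if, for all distinct $i_1,\dots,i_p$ and all positive integers $r_1,\dots,r_p$ with sum $t$,
\[
\Big\|\,\E\bigotimes_{l=1}^pA_{i_l}^{\otimes r_l,r_l}-\bigotimes_{l=1}^p\E_H\,V^{\otimes r_l,r_l}\Big\|\le\eta ,
\]
where $V$ is Haar-distributed on $\UU(m)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\epsilon m^{-6t}/8$ and $\delta=t^2/m\le\epsilon/16$.
Draw the $t$-exact phases $(z_i)$ and $(z'_j)$ using Lemma~\ref{lem:phases}, and the $(t,\eta)$-independent blocks $(A_i)$ and $(B_j)$ using Lemma~\ref{lem:blocks}, from four independent seeds.
Let $\nu$ be the law of the matrix $U$ in Equation~\eqref{eq:construction}.
Since $\log(1/\eta)=O(tk)$ and $k=O(\log(2t/\epsilon))$, the total seed length is
\[
2t(n-k)+O(tk+\log n)\le2tn+O\big(t\log(2t/\epsilon)+\log n\big).
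\]
The two lemmas also supply the circuits, so the ensemble is explicit.

Fix $f\in\calP_t$, and let $U^\star$ be the matrix obtained with independent Haar blocks.
Lemmas~\ref{lem:haar}, \ref{lem:ideal} and~\ref{lem:transfer} give, respectively,
\[
\E_H|f|^2\approx_\delta\|f\|_\Gamma^2,\qquad
\E|f(U^\star)|^2\approx_{3\delta}\|f\|_\Gamma^2,\qquad
\big|\E_\nu|f|^2-\E|f(U^\star)|^2\big|\le\frac\epsilon4\|f\|_\Gamma^2 .
\]
It follows that
\[
\Big(e^{-4\delta}-\frac\epsilon4e^\delta\Big)\E_H|f|^2\le\E_\nu|f|^2\le\Big(e^{4\delta}+\frac\epsilon4e^\delta\Big)\E_H|f|^2 .
\]
Because $4\delta\le\epsilon/4\le1/4$, we have $e^{4\delta}\le1+\epsilon/2$, $e^{-4\delta}\ge1-\epsilon/4$ and $e^\delta\le2$.
Equation~\eqref{eq:poly} follows, and Observation~\ref{obs:poly} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
The first $2^{n_0}$ columns lie in the first $b'=\max\{1,2^{n_0-k}\}$ column blocks.
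Generate $z'_j$ for these blocks using Lemma~\ref{lem:phases} with $b'$ in place of $b$, or take $z'_j=1$ if $b'=1$.
Set the remaining $z'_j$ equal to one.
This uses $t\log b'\le tn_0$ bits.
If $f$ depends only on the first $2^{n_0}$ columns, its coefficient vector is supported on indices from these blocks.
The proof of Lemma~\ref{lem:transfer}, restricted to such indices, uses exactness only for these $b'$ phases.
The rest of the argument above is unchanged.
\end{proof}

\section{Theorem~\ref{thm:main}: Independent blocks}
\label{apx:ideal}

We first analyze the matrix
\[
U^\star=\Big(\bigoplus_iA_i^\star\Big)(F\otimes I_m)\Big(\bigoplus_jB_j^\star\Big),
\]
whose $2b$ blocks $A_i^\star,B_j^\star$ are independent and Haar-distributed on $\UU(m)$.
The main point is that low rank is nearly invisible to $t$-th moments.

\begin{lemma}
\label{lem:thin}
Suppose that $t^2\le m/2$.
Let $X$, $Y$ and $\Gamma'$ be independent Gaussian matrices of variance $1/m$, with sizes $d\times m$, $m\times d$ and $d\times d$.
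Then $\E|f(XY)|^2\approx_{t^2/m}\E|f(\Gamma')|^2$ for all $f\in\calP_t$.
\end{lemma}
\begin{proof}
The entry of $M_t(XY)$ at position $((x,y),(x',y'))$ is
\[
\sum_{e,e'\in[m]^t}\Big(\E\prod_sX_{x_se_s}\overline{X_{x'_se'_s}}\Big)\Big(\E\prod_sY_{e_sy_s}\overline{Y_{e'_sy'_s}}\Big).
\]
By Wick's formula, the first expectation is $m^{-t}$ times the number of $\sigma\in S_t$ with $x=\sigma x'$ and $e=\sigma e'$.
The second is $m^{-t}$ times the number of $\tau\in S_t$ with $y=\tau y'$ and $e=\tau e'$.
For fixed $\sigma$ and $\tau$, exactly $m^{\cyc(\sigma^{-1}\tau)}$ pairs $(e,e')$ satisfy $e=\sigma e'=\tau e'$.
Substituting $\tau=\sigma\pi$, we obtain
\[
M_t(XY)=m^{-2t}\sum_{\sigma,\tau}m^{\cyc(\sigma^{-1}\tau)}R_\sigma\otimes R_\tau=m^{-t}\,\Sigma_t\,(I\otimes\Omega),
\]
where $\Omega=\sum_\pi m^{\cyc(\pi)-t}R_\pi$.
By Lemma~\ref{lem:omega}, $I\otimes\Omega$ commutes with $\Sigma_t$ and has spectrum in $[e^{-t^2/m},e^{t^2/m}]$.
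Since $M_t(\Gamma')=m^{-t}\Sigma_t\succeq0$, the claim follows.
\end{proof}

\begin{lemma}
\label{lem:ideal}
If $t^2\le m/2$, then $\E|f(U^\star)|^2\approx_{3t^2/m}\|f\|_\Gamma^2$ for all $f\in\calP_t$.
\end{lemma}
\begin{proof}
The $(i,j)$ block of $U^\star$ is $F_{ij}A_i^\star B_j^\star$.
Stack the $A_i^\star$ vertically to form a $d\times m$ matrix $X^\star$, and place the $B_j^\star$ side by side to form an $m\times d$ matrix $Y^\star$.
Then
\[
U^\star=b^{-1/2}J\circ(X^\star Y^\star),
\]
where $J$ is the $d\times d$ sign matrix whose $(i,j)$ block is constant and equal to $(-1)^{i\cdot j}$.
Define $\tilde f(Z)=f(b^{-1/2}J\circ Z)$.
Then $\tilde f\in\calP_t$ and $f(U^\star)=\tilde f(X^\star Y^\star)$.

We next replace the Haar blocks with Gaussian ones.
Regard $\tilde f(X^\star Y^\star)$ as a polynomial in the $2b$ blocks, and split it into components $g_{r,r'}$ that are homogeneous of degree $r_i$ in $A_i^\star$ and of degree $r'_j$ in $B_j^\star$, for all $i$ and $j$.
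Only components with $\sum_ir_i=\sum_jr'_j=t$ occur.
Haar and Gaussian matrices are both invariant in law under multiplication by a phase.
Hence distinct components are orthogonal in $L^2$, both for independent Haar blocks and for independent Gaussian blocks.

Fix one component.
Replace its blocks one at a time with $m\times m$ Gaussian matrices of variance $1/m$, each time applying Lemma~\ref{lem:haar} conditionally on the other blocks.
The logarithm (to base $e$) of the factor by which $\E|g_{r,r'}|^2$ changes has absolute value at most
\[
\frac1m\Big(\sum_ir_i^2+\sum_j(r'_j)^2\Big)\le\frac{2t^2}m .
\]
Summing over components and then using Lemma~\ref{lem:thin}, with $X$, $Y$ and $\Gamma'$ as defined there,
\[
\E|f(U^\star)|^2\approx_{2t^2/m}\E|\tilde f(XY)|^2\approx_{t^2/m}\E|\tilde f(\Gamma')|^2 .
\]
Finally, $b^{-1/2}J\circ\Gamma'$ is a Gaussian matrix of variance $1/(bm)=1/d$, so the last expectation equals $\|f\|_\Gamma^2$.
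\end{proof}

\section{Theorem~\ref{thm:main}: Reducing the randomness}
\label{apx:derand}

\subsection{Splitting the Moment Matrix}

The following lemma is the source of the optimal constant: its error bound contains no power of $d$.

\begin{lemma}
\label{lem:transfer}
Let $t\le m$.
In Equation~\eqref{eq:construction}, suppose that $(z_i)$ and $(z'_j)$ are $t$-exact, that $(A_i)$ and $(B_j)$ are $(t,\eta)$-independent, and that these four families are independent of one another.
Then for all $f\in\calP_t$,
\[
\big|\E|f(U)|^2-\E|f(U^\star)|^2\big|\le2\eta\,m^{6t}\,\|f\|_\Gamma^2 .
\]
\end{lemma}
\begin{proof}
Write an index $(x,y)$ of the moment matrix as $x_s=(i_s,a_s)$ and $y_s=(j_s,c_s)$, where $i_s,j_s$ label blocks and $a_s,c_s\in[m]$.
Call the pair of multisets $(\{i_1,\dots,i_t\},\{j_1,\dots,j_t\})$ its \emph{type}.
At most $(t!\,m^t)^2$ indices have any given type.

The $(i,j)$ block of $U$ is $F_{ij}z_iz'_jA_iB_j$.
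Therefore the entry of $M_t(U)$ at position $((x,y),(x',y'))$ equals
\begin{equation}
\label{eq:entry}
\pm\,b^{-t}\Big(\E\prod_sz_{i_s}\overline{z_{i'_s}}\Big)\Big(\E\prod_sz'_{j_s}\overline{z'_{j'_s}}\Big)\sum_{e,e'\in[m]^t}\alpha_{e,e'}\beta_{e,e'},
\end{equation}
where the sign depends only on the position, and
\[
\alpha_{e,e'}=\E\prod_s(A_{i_s})_{a_se_s}\overline{(A_{i'_s})_{a'_se'_s}},\qquad
\beta_{e,e'}=\E\prod_s(B_{j_s})_{e_sc_s}\overline{(B_{j'_s})_{e'_sc'_s}} .
\]
Multiplying independent Haar blocks by phases that are independent of them does not change their joint law.
Thus Equation~\eqref{eq:entry} also holds for $M_t(U^\star)$, with $\alpha^\star$ and $\beta^\star$ defined from the Haar blocks.

If $(x,y)$ and $(x',y')$ have different types, both entries vanish by $t$-exactness.
Suppose that they have the same type.
Then both phase factors equal one, and $\alpha_{e,e'}$ is an entry of a matrix of the form appearing in Definition~\ref{def:blocks}.
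Hence $|\alpha_{e,e'}-\alpha^\star_{e,e'}|\le\eta$, and likewise for $\beta$.
All four quantities have modulus at most one, so the two entries differ by at most $2\eta\,b^{-t}m^{2t}=2\eta\,m^{3t}d^{-t}$.

We have shown that $M_t(U)-M_t(U^\star)$ is block diagonal with respect to type.
Bounding the norm of each block by its order times its largest entry,
\[
\|M_t(U)-M_t(U^\star)\|\le2\eta\,(t!)^2m^{5t}d^{-t}.
\]
By Equation~\eqref{eq:gnorm}, the two second moments of $f$ differ by at most $2\eta\,t!\,m^{5t}\|f\|_\Gamma^2$.
The lemma follows because $t!\le m^t$.
\end{proof}

\subsection{Generating the Phases}

\begin{lemma}
\label{lem:phases}
Let $b=2^\ell$ with $\ell\ge1$.
A $t$-exact family $(z_i)_{i\in\{0,1\}^\ell}$ can be sampled from $t\ell$ uniform bits.
A circuit for $\operatorname{diag}(z_i)$ can be computed from the seed in time polynomial in $t$ and $\ell$.
\end{lemma}
\begin{proof}
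Identify the indices with the elements of $\F_b$.
Let $G$ be the multiplicative group of polynomials in $\F_b[X]/(X^{t+1})$ with constant term one.
It is abelian of order $b^t$.
Choose a uniformly random character $\chi$ of $G$, and set $z_i=\chi(1+iX)$.
Then $\E\prod_sz_{i_s}\overline{z_{i'_s}}=0$ unless
\[
\prod_{s=1}^t(1+i_sX)\equiv\prod_{s=1}^t(1+i'_sX)\pmod{X^{t+1}}.
\]
Both sides have degree at most $t$, so in that case they are equal as polynomials.
By unique factorization, the two multisets have the same nonzero elements with the same multiplicities.
Since both have size $t$, they coincide.
This proves $t$-exactness.

To compute $\chi$, fix a basis $\theta_1,\dots,\theta_\ell$ of $\F_b$ over $\F_2$.
For odd $j\le t$, let $e_j$ be the number of integers $s\ge0$ with $j2^s\le t$, so that $\sum_je_j=t$.
The element $\gamma_{jl}=1+\theta_lX^j$ satisfies
\[
\gamma_{jl}^{2^s}=1+\theta_l^{2^s}X^{j2^s},
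\]
and so has order $2^{e_j}$.
Each $h\in[t]$ is uniquely of the form $j2^s$ with $j$ odd, and $\theta_1^{2^s},\dots,\theta_\ell^{2^s}$ is again a basis.
Thus, given an element congruent to one modulo $X^h$, linear algebra finds a subset of $\{\gamma_{jl}^{2^s}:l\in[\ell]\}$ whose product agrees with it modulo $X^{h+1}$.
Dividing by this product for $h=1,\dots,t$ in turn writes any element of $G$ as $\prod_{j,l}\gamma_{jl}^{c_{jl}}$ in polynomial time.

The homomorphism $\prod_{j,l}\Z/2^{e_j}\Z\to G$ defined by the $\gamma_{jl}$ is therefore onto.
Both groups have order $2^{t\ell}$, so it is an isomorphism.
A uniform character is specified by uniform residues $w_{jl}\in\Z/2^{e_j}\Z$, which take $t\ell$ bits in total, and its value is $\exp(2\pi\sqrt{-1}\sum_{j,l}w_{jl}c_{jl}/2^{e_j})$.
The circuit computes this exponent reversibly, applies one-qubit phase gates to its binary digits, and uncomputes it.
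\end{proof}

\subsection{Generating the Blocks}

We apply the following result to the $k$-qubit register.
We state only the constant-error, operator-norm case that we need.

\begin{theorem}[\citealp{OSP}]
\label{thm:osp}
For all $k\ge4$ and $t\ge1$, there is a random $g\in\UU(2^k)$, sampled from $O(tk)$ uniform bits, such that
\[
\|\E\,g^{\otimes t,t}-\E_H\,V^{\otimes t,t}\|\le1/2 .
\]
A circuit for $g$ over a fixed finite gate set can be computed from the seed in time polynomial in $t$ and $k$.
\end{theorem}

The same bound holds with any $r\le t$ in place of $t$.
Indeed, $V\otimes\overline V$ has a fixed vector, so $V^{\otimes r,r}$ is a subrepresentation of $V^{\otimes t,t}$.

\begin{lemma}
\label{lem:blocks}
Let $4\le k<n$, $m=2^k$ and $0<\eta\le1/4$.
A $(t,\eta)$-independent family $(A_i)_{i\in\{0,1\}^{n-k}}$ in $\UU(m)$ can be sampled from $O(tk+\log n+\log(1/\eta))$ uniform bits.
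A circuit for $\bigoplus_iA_i$ can be computed from the seed in time polynomial in $n$, $t$ and $\log(1/\eta)$.
\end{lemma}
\begin{proof}
We view the family as one element $A$ of the group $\UU(m)^b$.
Fix $i_1,\dots,i_p$ and $r_1,\dots,r_p$ as in Definition~\ref{def:blocks}, and consider the representation
\[
\rho(A)=\bigotimes_{l=1}^pA_{i_l}^{\otimes r_l,r_l}.
\]
Split each tensor factor into its $\UU(m)$-fixed vectors and their orthogonal complement.
This splits $\rho$ into an orthogonal sum of subrepresentations $\rho_T$, for $T\subseteq[p]$, where $T$ lists the factors in which the complement is taken.
The representation $\rho_\emptyset$ is trivial, and the Haar average of $\rho$ is the projection onto it.
It therefore suffices to arrange that $\|\E\rho_T(A)\|\le\eta$ for every nonempty $T$.
The construction below does not depend on $\rho$ or $T$.

We begin with a distribution that has a small spectral gap.
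Let $K$ be the field of characteristic two with $2nt\le|K|<4nt$.
Regard each string $i$ as the coefficient list of a polynomial $q_i\in\F_2[X]$ of degree less than $n$.
Draw $u,v\in K$ uniformly and $g$ as in Theorem~\ref{thm:osp}, all independently, and set
\[
A_i=\begin{cases}g&\text{if }q_i(u)=v,\\ I_m&\text{otherwise.}\end{cases}
\]
This takes $O(tk+\log n)$ bits.
Its circuit computes the condition $q_i(u)=v$ into an ancilla, applies $g$ controlled on that ancilla, and uncomputes.

Choose $l\in T$.
The polynomials $q_{i_l}-q_{i_{l'}}$ with $l'\ne l$ are nonzero and have fewer than $nt\le|K|/2$ roots in total.
With probability at least $1/(2|K|)$, the point $u$ avoids all these roots and $v=q_{i_l}(u)$.
On this event, $g$ acts on the $l$-th tensor factor alone, and Theorem~\ref{thm:osp} shows that the average of $\rho_T(A)$ over $g$ has norm at most $1/2$.
Off this event, the average has norm at most one.
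Hence
\[
\|\E\rho_T(A)\|\le1-\frac1{4|K|}\le1-\frac1{16nt}.
\]

We now amplify this gap with Lemma~\ref{lem:square}, in two stages.
In the first stage we take $\mu=1/100$.
One application turns a bound $1-\gamma$ with $\gamma\le3/4$ into the bound
\[
1-0.99\,\gamma(2-\gamma)\le1-1.2\,\gamma .
\]
After $O(\log(2nt))$ applications, each costing $O(1)$ bits, the bound is at most $1/4$.
In the second stage, given a bound $2^{-a}$, we take $\mu=2^{-2a}$ and obtain the bound $2^{-(2a-1)}$ at a cost of $O(a)$ bits.
The exponents $a=2,3,5,9,\dots$ grow geometrically.
We therefore reach $\eta$ after $\log\log(1/\eta)+O(1)$ applications, at a total cost of $O(\log(1/\eta))$ bits.

Each application doubles the number of factors.
The final element is thus a product of $(2nt)^{O(1)}\log(1/\eta)$ elements of the initial kind, whose seeds are computable in polynomial time.
Concatenating their circuits completes the proof.
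\end{proof}

\section{Proof of Theorem~\ref{thm:nm}}
\label{apx:nm}

We recall the standard labeling of Pauli operators by $\F_d^2$ \citep{Chau,CLLW}.
There are Hermitian Pauli operators $P_v$, $v\in\F_d^2$, with $P_0=I$, which form an orthogonal basis of the $d\times d$ matrices and satisfy
\[
P_uP_wP_u=(-1)^{\operatorname{Tr}(u_1w_2+u_2w_1)}P_w ,
\]
where $\operatorname{Tr}$ is the trace from $\F_d$ to $\F_2$.
For each $g\in\SL_2(\F_d)$, there is a Clifford unitary $C_g$ with $C_gP_vC_g^\dagger=\pm P_{gv}$ for all $v$.
A circuit for $C_g$ can be found in polynomial time \citep{AG}.

Choose $\tau\in\F_d$ with $\operatorname{Tr}(1/\tau)=1$, so that $X^2+\tau X+1$ is irreducible over $\F_d$, and let
\[
\calE=\{g\in\SL_2(\F_d):\tr g=\tau\}.
\]
No element of $\calE$ has an eigenvector in $\F_d^2$.

\begin{lemma}
\label{lem:class}
Let $v,w\in\F_d^2$ be nonzero.
Exactly one $g\in\calE$ satisfies $gv=w$ if $w\notin\F_dv$, and none does otherwise.
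In particular, $|\calE|=d^2-d$.
\end{lemma}
\begin{proof}
The case $w\in\F_dv$ would give an eigenvector.
Otherwise $v,w$ is a basis, and the Cayley--Hamilton theorem forces $gw=g^2v=\tau w+v$.
The linear map defined by $gv=w$ and $gw=\tau w+v$ has trace $\tau$ and determinant one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nm}]
Fix $g_0\in\calE$ and a set $S\subseteq\F_d$ of size $L$.
For $s\in S$, put
\[
h_s=(s^2+\tau s+1)^{-1/2}(sI+g_0).
\]
The square root exists and is unique in characteristic two.
Since $\det(sI+g_0)=s^2+\tau s+1\ne0$, we have $h_s\in\SL_2(\F_d)$.
The key is a uniform triple $(u,g,s)\in\F_d^2\times\calE\times S$, and the encryption unitary is
\[
U=P_u\,C_{gh_s}.
\]
There are $L(d^4-d^3)$ keys, and Lemma~\ref{lem:class} gives an efficient parametrization of $\calE$.
The uniform Pauli operator $P_u$ makes the scheme perfectly secret.

Fix $v\ne0$.
We claim that the $L$ lines $\F_dh_sv$ are distinct.
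Indeed, $(sI+g_0)v=\lambda(s'I+g_0)v$ implies $(1+\lambda)g_0v=(s+\lambda s')v$.
Since $g_0$ has no eigenvector, this gives $\lambda=1$ and then $s=s'$.
Write $\kappa(v,w)$ for the probability that $gh_sv=w$.
By Lemma~\ref{lem:class}, for $w\ne0$,
\[
\kappa(v,w)=\frac{\#\{s\in S:w\notin\F_dh_sv\}}{L(d^2-d)},
\]
and the numerator is $L-1$ or $L$.
Since $L\le d$, it follows that
\begin{equation}
\label{eq:kernel}
1-\frac1L\le(d^2-1)\,\kappa(v,w)\le1+\frac1d\le1+\frac1L
\qquad\text{for all }v,w\ne0 .
\end{equation}
Also $\kappa(0,0)=1$, and $\kappa(v,w)=0$ when exactly one of $v,w$ is zero.

Next define the real numbers $r_{wv}(U)=d^{-1}\tr(P_wUP_vU^\dagger)$.
For our ensemble, $r_{wv}(U)$ vanishes unless $gh_sv=w$.
In that case it equals $(-1)^{\operatorname{Tr}(u_1w_2+u_2w_1)}$ times a sign that does not depend on $u$.
Averaging over $u$ shows that $\E\,r_{wv}r_{w'v'}=0$ for $w\ne w'$.
If $w=w'$, the product is nonzero only when $v=v'$.
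Thus
\begin{equation}
\label{eq:orth}
\E_\nu\,r_{wv}r_{w'v'}=\mathbf 1\{v=v',\,w=w'\}\,\kappa(v,w).
\end{equation}
Conjugation by $\UU(d)$ acts irreducibly on the traceless matrices.
By Schur orthogonality, Equation~\eqref{eq:orth} holds for the Haar measure with $\kappa$ replaced by $\kappa_H$, where $\kappa_H(v,w)=1/(d^2-1)$ for $v,w\ne0$ and $\kappa_H=\kappa$ otherwise.

Now let $\Lambda$ have Kraus operators $Q_l=\sum_wa_{lw}P_w$, and put $p_w=\sum_l|a_{lw}|^2$.
Since $\Lambda$ is trace non-increasing, $\sum_wp_w\le1$.
We have $U^\dagger Q_lU=\sum_{v,w}a_{lw}r_{wv}(U)P_v$, so Equation~\eqref{eq:orth} gives
\[
\Lambda_\nu(\rho)=\sum_v\Big(\sum_wp_w\,\kappa(v,w)\Big)P_v\rho P_v .
\]
The same formula holds for $\Lambda_H$ with $\kappa_H$ in place of $\kappa$.
Each map $\rho\mapsto P_v\rho P_v$ is completely positive, so Equation~\eqref{eq:kernel} implies Equation~\eqref{eq:nm}.

Finally, let $L=1$ and fix $w\ne0$.
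Then $\kappa(\cdot,w)$ is the uniform distribution on all but $d-1$ of the $d^2-1$ nonzero vectors, so
\[
\sum_v|\kappa(v,w)-\kappa_H(v,w)|=\frac{2(d-1)}{d^2-1}=\frac2{d+1}.
\]
Each map $\rho\mapsto P_v\rho P_v$ has diamond norm one, and the triangle inequality gives $\|\Lambda_\nu-\Lambda_H\|_\diamond\le2/(d+1)$.
\end{proof}

\section{Technical Lemmas}
\label{apx:tech}

The three lemmas in this section are standard; we prove them with the constants used above.

\begin{lemma}
\label{lem:omega}
Let $r^2\le m/2$, and let $\pi\mapsto R_\pi$ be a unitary representation of $S_r$.
The operator $\Omega=\sum_\pi m^{\cyc(\pi)-r}R_\pi$ is Hermitian, commutes with every $R_\sigma$, and has spectrum in $[e^{-r^2/m},e^{r^2/m}]$.
\end{lemma}
\begin{proof}
The first two claims hold because $\cyc$ is invariant under inversion and conjugation.
Put $x=r^2/(2m)\le1/4$.
The identity permutation contributes $I$, so
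\[
\|\Omega-I\|\le\sum_\pi m^{\cyc(\pi)-r}-1=\prod_{j=1}^{r-1}\Big(1+\frac jm\Big)-1\le e^x-1 .
\]
The spectrum therefore lies in $[2-e^x,e^x]$.
The convex function $e^x+e^{-2x}$ is at most $2$ at $x=0$ and at $x=1/4$, so $2-e^x\ge e^{-2x}$ on this range.
\end{proof}

\begin{lemma}
\label{lem:haar}
Let $r^2\le m/2$.
Let $V$ be Haar-distributed on $\UU(m)$, and let $\Gamma'$ be an $m\times m$ Gaussian matrix of variance $1/m$.
Then
\[
e^{-r^2/m}m^{-r}\Sigma_r\preceq M_r(V)\preceq e^{r^2/m}m^{-r}\Sigma_r .
\]
In particular, $\E|f(V)|^2\approx_{r^2/m}\E|f(\Gamma')|^2$ for every homogeneous polynomial $f$ of degree $r$.
\end{lemma}
\begin{proof}
For $r\le m$, the Weingarten formula \citep{CS} states that
\[
M_r(V)=\sum_{\sigma,\tau\in S_r}\Wg(\sigma^{-1}\tau)\,R_\sigma\otimes R_\tau ,
\]
where $\sum_\pi\Wg(\pi)\pi$ is the inverse of $\sum_\pi m^{\cyc(\pi)}\pi$ in the group algebra of $S_r$.
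Substituting $\tau=\sigma\pi$ gives $M_r(V)=m^{-r}\Sigma_r(I\otimes\Omega^{-1})$.
The claim follows from Lemma~\ref{lem:omega} and the identity $M_r(\Gamma')=m^{-r}\Sigma_r$.
\end{proof}

\begin{lemma}[Derandomized squaring; \citealp{RV}]
\label{lem:square}
Let $(g_s)_{s\in\{0,1\}^\ell}$ be elements of a group, and let $0<\mu\le1/2$.
A pair $(s,s')$ can be sampled in polynomial time from $\ell+O(\log(1/\mu))$ uniform bits so that every finite-dimensional unitary representation $\rho$ satisfies
\[
\|\E\,\rho(g_sg_{s'})\|\le(1-\mu)\lambda^2+\mu,
\qquad\text{where }\lambda=\Big\|2^{-\ell}\sum_s\rho(g_s)\Big\|.
\]
\end{lemma}
\begin{proof}
Adding an unused bit if necessary, assume that $\ell$ is even, and put $N=2^\ell$.
The Margulis--Gabber--Galil graph on $(\Z/2^{\ell/2}\Z)^2$ is $8$-regular, has efficiently computable neighbors, and has all nontrivial normalized eigenvalues at most $5\sqrt2/8<1$ in absolute value \citep[Section~8]{HLW}.
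Let $W$ be a power of its normalized adjacency matrix, with exponent $O(\log(1/\mu))$, whose nontrivial eigenvalues are at most $\mu$ in absolute value.
Draw $s$ uniformly, and draw $s'$ from row $s$ of $W$ by taking a random walk.

Let $W_0$ be the $N\times N$ matrix with all entries $1/N$.
Then $W=(1-\mu)W_0+\mu W_1$ for a matrix $W_1$ with $\|W_1\|\le1$.
Let $T_1$ be the block row, and $T_2$ the block column, with blocks $N^{-1/2}\rho(g_s)$.
Both have norm one, and
\[
\E\,\rho(g_sg_{s'})=T_1(W\otimes I)T_2=(1-\mu)\Big(\frac1N\sum_s\rho(g_s)\Big)^2+\mu\,T_1(W_1\otimes I)T_2 .
\]
Taking norms gives the result.
\end{proof}

\end{document}
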